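\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\newcommand{\R}{\mathbb R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\Sig}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sfM}{\mathsf M}
\newcommand{\Aq}{\langle A,\mathrm{Re}\,q\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{The conformal types of Alexandrov embedded constant mean curvature surfaces of positive genus}
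\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first show that Delaunay ends can be attached to any Alexandrov embedded CMC surface with at least three ends, degenerate or not, so that the new surface is nondegenerate and is exactly conformal to the old one with finitely many points removed. We then study the forgetful map, which sends a CMC surface of genus $g\geq1$ with $k$ ends to its conformal type. Its image has interior points for every $k\geq6g$, which is the threshold predicted by counting dimensions. On the other hand, its image is never dense. This answers a question of Mazzeo, Pacard and Pollack: the map is surjective only in genus zero.
\end{abstract}

\section{Introduction}

This paper concerns complete surfaces in $\R^3$ of finite topology whose mean curvature is constant (CMC) and equal to $1$. All of them are {\it Alexandrov embedded}: $\Sig$ bounds a three-manifold $\Omega$ which is properly immersed in $\R^3$, the mean curvature vector points into $\Omega$, and each end of $\Sig$ is embedded. We write $\calM_{g,k}$ for the space of such surfaces of genus $g$ with $k$ labelled ends.

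By the work of Meeks \cite{Mee} and of Korevaar, Kusner and Solomon \cite{KKS}, each end converges exponentially to a Delaunay unduloid, and only spheres and unduloids have $k\leq2$. We assume $k\geq3$, in which case $\calM_{g,k}$ is nonempty by Kapouleas \cite{Ka}. The ends are conformally punctured disks, so there is a forgetful map
\[
\calF=\calF_{g,k}:\calM_{g,k}\longrightarrow\calT_{g,k}
\]
into the moduli space of Riemann surfaces of genus $g$ with $k$ labelled punctures. The target has dimension $6g-6+2k$. In local arguments we replace it by Teichm\"uller space.

Let $\nu$ be the outward normal, $A=d\nu$ the second fundamental form, and $\calL=\Delta+|A|^2$ the Jacobi operator. The surface is {\it nondegenerate} if the space $J_0$ of $L^2$ solutions of $\calL v=0$ is trivial. Near such a surface $\calM_{g,k}$ is a manifold of dimension $3k$ \cite{KMP}. It is not known whether degenerate surfaces exist.

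Mazzeo, Pacard and Pollack \cite{MPP} proved that a Delaunay end with small neck can be attached at any point of a nondegenerate surface. They deduced that $\calF_{0,k}$ is surjective. For $g\geq1$ they deduced that, if a nondegenerate surface of genus $g$ exists, the codimension of the image of $\calF_{g,k}$ stays bounded as $k\to\infty$. They asked whether $\calF_{g,k}$ is ever surjective in positive genus, and suggested that balancing should prevent the punctures from clustering in a small disk. Kusner \cite{Ku} gave another proof in genus zero, and observed that mirror symmetry rules out surjectivity when $g\geq1$ and $k=3$. Since then, coplanar surfaces of genus zero have been shown to be nondegenerate \cite{GKKRS}, and there have been new constructions in higher genus \cite{BK}, \cite{Tr}, \cite{Kl}. Traizet's construction \cite{Tr} describes the conformal type by opening nodes. To our knowledge, however, the image of $\calF_{g,k}$ was not known to have an interior point for any $g\geq1$, and the question of surjectivity was open for large $k$.

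\medskip

Our first result removes the nondegeneracy hypothesis from the gluing theorem and controls the conformal structure exactly. Let $\calQ$ be the space of holomorphic quadratic differentials on $\Sig$ with at most simple poles at the ends, and put
\[
E=\{v\in L^2(\Sig)\ |\ \calL v=\Aq\ \mbox{for some }q\in\calQ\}.
\]
This space is finite dimensional and contains $J_0$.

\begin{definition}
A finite set $P\subset\Sig$ balances a vector space $V$ of functions if the only $v\in V$ which is nonnegative at every point of $P$ is $v=0$.
\end{definition}

\begin{theorem}\label{th:1}
Let $\Sig\in\calM_{g,k}$ be arbitrary, and let $P\subset\Sig$ consist of $n$ points.
\begin{itemize}
\item[(i)] If $P$ balances $J_0$, then for all small $\e>0$ there is a nondegenerate $\Sig_\e\in\calM_{g,k+n}$, obtained by attaching a Delaunay end at each point of $P$, which converges to $\Sig$ on compact subsets of $\Sig-P$ as $\e\to0$.
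\item[(ii)] If $P$ balances $E$, then $\Sig_\e$ can be chosen conformally equivalent to $\Sig-P$, and this conformal type is an interior point of the image of $\calF_{g,k+n}$.
\end{itemize}
For $V=J_0$ and for $V=E$ there is a set of $\dim V+1$ points which balances $V$, and every larger finite set does so too.
\end{theorem}

When $\Sig$ is nondegenerate the hypothesis in (i) is vacuous, and we recover Theorem~1 of \cite{MPP}. Part (ii) implies that the closed Riemann surfaces of genus $g$ which compactify some CMC surface form an open set.

The other two results concern the size of the image.

\begin{theorem}\label{th:2}
If $g\geq1$ and $k\geq6g$, then the image of $\calF_{g,k}$ has nonempty interior.
\end{theorem}

Thus the codimension which was bounded in \cite{MPP} is zero from $k=6g$ on. Since $\calF$ is invariant under rigid motions, its rank at a nondegenerate surface is at most $3k-6$. This is less than $6g-6+2k$ when $k<6g$, so in that range the nondegenerate surfaces have an image of measure zero. The bound $6g$ is therefore optimal unless degenerate surfaces exist.

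\begin{theorem}\label{th:3}
For each $g\geq1$ and $k\geq3$ there is a number $M$ with the following property. No $\Sig\in\calM_{g,k}$ contains an embedded annulus of modulus greater than $M$ whose core bounds a compact subsurface of positive genus.
\end{theorem}

In particular the image omits the open set of conformal types whose punctures all lie in a sufficiently small disk. Together with \cite{MPP} this gives the

\begin{corollary}
For $k\geq3$, the map $\calF_{g,k}$ is surjective if and only if $g=0$.
\end{corollary}

The paper is arranged as follows. In \S2 we construct CMC ends and necks with prescribed boundary and find their effect on a disk to first order in the necksize. In \S3 we reduce the gluing problem to finitely many equations. Theorem~\ref{th:1} is proved in \S4, and Theorems~\ref{th:2} and~\ref{th:3} in \S5. The weighted analysis on Delaunay surfaces follows Mazzeo and Pacard \cite{MP}, and balanced configurations of spheres are due to Kapouleas \cite{Ka}. Prescribing a conformal type by a degree argument goes back to Garsia \cite{Ga}. Theorem~\ref{th:3}, unlike the other two, depends on the a priori estimates of Korevaar and Kusner \cite{KK}.

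\section{The geometry and analysis of Delaunay ends and necks}

\subsection{Definition and first properties}

A graph $x_3=U$ with upward normal $\nu$ is CMC when
\[
\sfM(U):=\mathrm{div}\frac{\nabla U}{\sqrt{1+|\nabla U|^2}}=-2.
\]
The {\it force} of a closed curve on a CMC surface is the integral of its conormal minus twice the vector area which it spans. It depends only on the homology class of the curve \cite{KKS}. If the curve lies on a graph, over the boundary of a planar domain $B$, and the conormal points into $B$, then the vertical component of the force is
\begin{equation}\label{eq:force}
-\int_{\del B}\frac{\del_nU}{\sqrt{1+|\nabla U|^2}}-2|B|.
\end{equation}

Let $\rho$ be small and $0<\e\leq\rho^2$. The unduloid with force $2\pi\e\,e_3$ is
\[
X_\e(s,\theta)=(r\cos\theta,r\sin\theta,z),\qquad (r')^2=r^2-(r^2+\e)^2,\qquad z'=r^2+\e .
\]
We normalize by $r(0)=\rho$, $r'(0)<0$ and $z(0)=z_0:=\sqrt{1-\rho^2}-1$. Let $N$ be the outward normal, and let $s_\e>0$ be the first minimum of $r$, the {\it waist}. The metric is $r^2(ds^2+d\theta^2)$, and
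\[
L_\e:=r^2\calL=\del_s^2+\del_\theta^2+V_\e,\qquad V_\e=2r^2+2\e^2r^{-2}.
\]
The equation for $r$ gives $|r'|\leq r$ and $r+\e/r\leq1$. Hence $0\leq V_\e\leq2$.

As $\e\to0$ we have $X_\e=X_0+O(\e)$ on compact sets, where $X_0$ parametrizes a cap of the unit sphere with center $-e_3$, punctured at the origin. Also $z(s_\e)\to0$, the number $s_\e+\log\e$ has a finite limit, and the region around the waist, dilated by $1/\e$, converges to the unit catenoid (see \cite{MP}).

We use two pieces of this surface: the {\it end} $I=[0,\infty)$ and the {\it neck} $I=[0,2s_\e]$. The neck is symmetric about its waist, and whatever we do near $s=0$ is also done, in mirror image and with independent parameters, near $s=2s_\e$. If $d(s)$ is the distance from $s$ to $\del I$, then $r\geq\rho e^{-d}$.

\subsection{Mapping properties of $L_\e$}

Let $\calE^{j,\alpha}$ be the space of functions on $I\times S^1$ with finite norm
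\[
\sup_{s\in I}\ e^{5d(s)/4}\,\|w\|_{\calC^{j,\alpha}((I\cap[s-1,s+1])\times S^1)}.
\]
The Fourier modes $1,e^{\pm i\theta}$ are called low, and the others high. On a neck we also require the low modes of $w\in\calE^{2,\alpha}$ to have zero Cauchy data at the waist.

\begin{lemma}\label{le:lin}
The map which sends $w\in\calE^{2,\alpha}$ to $L_\e w\in\calE^{0,\alpha}$ and the high modes of its boundary values is an isomorphism. Its inverse is bounded independently of $\rho$ and $\e$.
\end{lemma}

\pf On the high modes $-L_\e\geq-\del_s^2+2$, so the Dirichlet problem for $L_\e w=f$ is solvable on finite cylinders. The function $m(s)=\|w(s,\cdot)\|_{L^2}$ satisfies $m''\geq2m-\|f(s,\cdot)\|_{L^2}$ weakly. Since $(5/4)^2<2$, we can compare it with multiples of $e^{-5s/4}$ on an end, and of $\cosh\frac54(s-s_\e)$ on a neck. This gives uniqueness and the weighted bound, and existence on an end follows by exhaustion.

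A low mode satisfies $w_j''=(j^2-V_\e)w_j+f_j$ with $|1+j^2-V_\e|\leq2$. For homogeneous solutions, $(|w_j|^2+|w_j'|^2)^{1/2}$ therefore changes by at most a factor $e^{|s-s'|}$ between $s$ and $s'$. As $5/4>1$, variation of constants from infinity, or from the waist, gives the unique solution and its bound. Local elliptic estimates finish the proof. \epf

\subsection{CMC surfaces close to an end or a neck}

Let $\eta(s)$ be a cutoff function which is $0$ for $s\leq1$ and $1$ for $s\geq2$, and set $\bar N=\eta N+(1-\eta)e_3$. For $y\in\R^2$ and $b=(b_0,b_1,b_2)$, let $R$ be the rotation about the origin with rotation vector $(b_1,b_2,0)/\rho$, followed by the translation by $(y,b_0)$. Consider the surface
\[
Z=(1-\eta)(X_\e+w\bar N)+\eta\,R(X_\e+w\bar N).
\]
If $w(0,\cdot)=\varphi$, its boundary is the graph of $z_0+\varphi$ over $\del B_\rho$. The two halves of a neck are moved by different rigid motions, so they need not fit together in space. This does not affect the metric or the mean curvature $H$, which are well defined on all of $I\times S^1$.

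\begin{proposition}\label{pr:model}
There is $c>0$ such that, if $\rho$ is small, $0<\e\leq\rho^2$, and $\|\varphi\|_{\calC^{2,\alpha}},|y|\leq c\rho$ at each boundary circle, then there is a unique small $(w,b)$ with boundary values $\varphi$ for which $Z$ is CMC. Its norm is at most $C(\|\varphi\|+|y|)$, and its first two derivatives in $\varphi$ are bounded independently of $\e$. On compact sets $Z$ depends continuously on $(\varphi,y,\e)$.
\end{proposition}

\pf Put $\calN(w,b,y)=-2r^2(H-1)$. Where $d\geq2$ this equals $L_\e w+rQ$, where $Q$ is a smooth function of $r^{-1}(w,\nabla w,\nabla^2w)$ which vanishes to second order. The bounds on $Q$ are uniform, because $X_\e/r(s)$ has uniformly bounded derivatives on the unit strip around $s$. Where $s\leq2$, the map $X_\e/\rho$ is within $O(\rho)$ of $(e^{-s}\cos\theta,e^{-s}\sin\theta,0)$. Since $r\geq\rho e^{-d}$, it follows that $\calN/\rho$, as a map of $(w,b,y)/\rho$ into $\calE^{0,\alpha}$, has uniformly bounded first and second derivatives on a fixed ball.

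Up to an operator of norm $O(\rho)$, its differential in $(w,b)$ at zero is
\[
L_\e w+(\del_s^2+\del_\theta^2)(\eta\ell),\qquad \ell=b_0+e^{-s}(b_1\sin\theta-b_2\cos\theta).
\]
The function $\ell$ is harmonic, and $V_\e=O(\rho^2)$ for $s\leq2$. So this expression is $O(\rho^2|b|)$ when $w=(1-\eta)\ell$, and the boundary values of these functions span the low modes. By Lemma~\ref{le:lin}, the differential together with the full boundary values is uniformly invertible. The inverse function theorem gives the solution and the bounds. Continuity in $\e$ follows from the Arzel\`a--Ascoli theorem and uniqueness. \epf

Decreasing $c$ makes $r^{-1}(w,\nabla w,\nabla^2w)$ as small as we like. The solid unduloid has an inner collar of width comparable to $r$, and cutting off the displacement across this collar extends $Z$ to an immersion of the solid. On an end $w$ decays, so $Z$ is embedded near infinity. Attaching these pieces therefore preserves Alexandrov embeddedness.

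\subsection{The singular limit as $\e\to0$}

From now on constants may depend on $\rho$. Let $U_0$ be the solution of $\sfM(U_0)=-2$ on $B_\rho$ with boundary values $z_0+\varphi$. It exists, and is smooth in $\varphi$, by the implicit function theorem.

Let $y_\e$ be the horizontal projection of $R(z(s_\e)e_3)$. On the part of $Z$ where $s\leq s_\e$ and $r\geq10\e$, horizontal projection is a small Lipschitz perturbation of $(r\cos\theta,r\sin\theta)$. So $Z$ contains the graph of a function $U$ over $B_\rho-B_{20\e}(y_\e)$, with $|\nabla U|\leq1$. Extend $U$ over the small disk so that $|\nabla U|+\e|\nabla^2U|\leq C$ there, and put $\psi=U-U_0$. We identify $y$ with the point above it on the graph of $U_0$, whose normal is $\nu=(\nu_1,\nu_2,\nu_3)$.

\begin{lemma}\label{le:limit}
We have $\|\psi\|_{W^{1,7/4}}\leq C\e$, and $|\nabla\psi|\leq C\e^{1/7}$ where $|x-y_\e|\geq\frac12\e^{3/4}$. If $\e\to0$ while $(\varphi,y)$ converges, then
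\begin{itemize}
\item[(i)] $R(0)\to(y,U_0(y))$ and $dR(e_3)\to\nu(y)$;
\item[(ii)] $\nu_3\psi/\e\to G$ weakly in $W^{1,7/4}$ and smoothly on compact subsets of $B_\rho-\{y\}$, where $\calL G=-2\pi\delta_y$ on the graph of $U_0$ and $G=0$ on its boundary.
\end{itemize}
\end{lemma}

\pf Any limit of the functions $w$ is defined on the punctured spherical cap and is $O(r^{5/4})$, with the corresponding derivative bounds. The limit surface is thus a $\calC^1$ graph through $R(0)$ with normal $dR(e_3)$ there. It solves the CMC equation weakly, so it is the graph of $U_0$. This proves (i).

Next, $\psi$ vanishes on $\del B_\rho$ and $\mathrm{div}(\mathsf K\nabla\psi)=F:=\sfM(U)+2$. Here $\mathsf K$ is the uniformly elliptic matrix obtained by averaging the linearization of $\sfM$ between $U_0$ and $U$. The function $F$ is $O(1/\e)$ and is supported in $B_{20\e}(y_\e)$, so $\|F\|_{L^1}\leq C\e$. For such equations in the plane, $\|\psi\|_{W^{1,p}}\leq C_p\|F\|_{L^1}$ for every $p<2$ \cite{St}. Away from the small disk $\mathsf K$ obeys scale invariant $\calC^{1,\alpha}$ bounds. Schauder estimates then give $|\nabla\psi|\leq C\e|x-y_\e|^{-8/7}$, which implies the second bound.

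By (\ref{eq:force}), $-\int F$ is the vertical component of the force of $Z$. We compute this force on the waist, where $r^{-1}(w,\nabla w)\to0$, and obtain $2\pi\e(dR(e_3)+o(1))$. Hence $F/\e$ converges to a point mass of weight $-2\pi\nu_3(y)$ at $y$. Also $\mathsf K$ converges boundedly, and pointwise away from $y$, to a matrix $\mathsf K_0$ with $\mathrm{div}(\mathsf K_0\nabla h)=\calL(\nu_3h)$ for all $h$. Since $dx=\nu_3\,dA$, (ii) follows. \epf

Let $\chi$ be a cutoff function which is $0$ on $B_{\rho/2}$ and $1$ outside $B_{3\rho/4}$, and set
\[
S(\varphi,y,\e)=\sfM(U_0+\chi\psi)+2 .
\]
This is supported in an annulus on which $\eta=0$, so that $U=z+w$ there. Its second derivative in $\varphi$ is therefore bounded. By Lemma~\ref{le:limit}, and by interpolation on the ball $\|\varphi\|\leq c\rho/2$, we have in $\calC^{0,\alpha}$
\begin{equation}\label{eq:S}
\|S\|\leq C\e,\qquad\|D_\varphi S\|\leq C\e^{1/2},\qquad S/\e\to\calL(\chi G).
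\end{equation}

\section{The analysis of $k$-ended CMC surfaces}

\subsection{Moduli space theory}

We recall the linear theory of \cite[\S\S2--4]{KMP}, in the H\"older spaces of \cite[\S3.1]{MPP}. Fix $\Sig\in\calM_{g,k}$ and a small $\beta>0$. Let $\calD^{j,\alpha}$ consist of the functions whose local $\calC^{j,\alpha}$ norms are $O(e^{-\beta s})$ on the ends. Let $W$ be the $6k$-dimensional space of Jacobi fields, cut off to the ends, which come from changing the asymptotic unduloids. Put $\mathcal X=\calD^{2,\alpha}\oplus W$.

A small $u\in\mathcal X$ determines a surface $\Sig(u)$: deform the ends as prescribed by the component in $W$, and take the graph of the other component. We parametrize nearby unduloids with a fixed period. Then the fundamental forms of $\Sig(u)$ depend smoothly on $u$, uniformly on $\Sig$, and $\calH(u)=-2(H-1)$ is a smooth map into $\calD^{0,\alpha}$ with differential $\calL$.

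The kernel $J$ of $\calL$ on $\mathcal X$ is finite dimensional, the kernel on $\calD^{2,\alpha}$ is $J_0$, and
\begin{equation}\label{eq:fred}
\calL(\mathcal X)=J_0^\perp,\qquad\calL(\calD^{2,\alpha})=J^\perp
\end{equation}
in $\calD^{0,\alpha}$. An $L^2$ function $v$ with $\calL v\in\calD^{0,\alpha}$ lies in $\calD^{2,\alpha}$. Elements of $\calQ$ decay like $e^{-s}$, so $E\subset\calD^{2,\alpha}$.

\subsection{The space $E$}

The cotangent space of $\calT_{g,k}$ at $\calF(\Sig)$ is $\calQ$. For $q\in\calQ$ the tensor $\mathrm{Re}\,q$ is trace free and divergence free. A variation with normal component $u$ changes the metric by $2uA$ plus a Lie derivative. If it grows at most linearly, then with a suitable normalization of the pairing
\begin{equation}\label{eq:dF}
\langle d\calF(u),q\rangle=\int_\Sig u\,\Aq .
\end{equation}
This expression is familiar from variational problems with a conformal constraint \cite{BPP}.

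If $\Aq\equiv0$, then the quotient of $q$ by the Hopf differential is meromorphic and purely imaginary, hence constant. The Hopf differential has double poles, so $q=0$. Each $v\in E$ thus determines its differential $q_v$. Fix a smooth, compactly supported $\chi_0\geq0$ which is not identically zero. By unique continuation, $\chi_0J_0$ is a complement to $J_0^\perp$.

\begin{lemma}\label{le:E}
(i) The linear forms on $\chi_0J_0\times\calQ^*$ which vanish on $\{0\}\times d\calF(J)$ are exactly the forms
\[
\ell_v(f,m)=\int_\Sig vf-\langle m,q_v\rangle,\qquad v\in E.
\]
(ii) Every subspace $V\subset E$ is balanced by some set of $\dim V+1$ points.
\end{lemma}

\pf By (\ref{eq:dF}) and Green's formula, $\ell_v$ vanishes on $\{0\}\times d\calF(J)$. If $\ell_v=0$, then $q_v=0$, so $v\in J_0$ and $\int\chi_0v^2=0$, whence $v=0$. By (\ref{eq:fred}), the differentials $q_v$ are precisely those which annihilate $d\calF(J)$. The two spaces in (i) therefore have the same dimension.

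For (ii) we use the support function $x\cdot\nu$, which satisfies $\calL(x\cdot\nu)=2$. The Hessian of $|x|^2/2$ on $\Sig$ is the metric minus $(x\cdot\nu)A$, and $\mathrm{Re}\,q$ is $L^2$-orthogonal to this Hessian and to the metric. So for $v\in E$ and $q=q_v$,
\[
2\int_\Sig v=\int_\Sig(x\cdot\nu)\,\Aq=0 .
\]
Every nonzero $v\in V$ is thus negative somewhere. By compactness of the unit sphere of $V$, some finite set balances $V$, and so does every nearby set. Let $d=\dim V>0$. The elements of $V$ are real analytic, so after a perturbation any $d$ of the evaluations at these points are independent in $V^*$. Zero lies in the convex hull of the evaluations, hence by Carath\'eodory's theorem in the convex hull of $d+1$ of them. By independence all $d+1$ coefficients are positive, and these points balance $V$. \epf

Conversely, if $P=\{p_i\}$ balances $V$, then the evaluations generate $V^*$ as a convex cone. In particular they span $V^*$, and there are $a_i>0$ with $\sum a_iv(p_i)=0$ for all $v\in V$.

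\subsection{Reduction to finitely many equations}\label{ss:red}

Let $\Sig$ be either an element of $\calM_{g,k}$ or a finite disjoint union of unit spheres. In the second case $W=0$, the space $J=J_0$ consists of the functions $\nu\cdot e$ on each sphere, and (\ref{eq:fred}) still holds. Fix distinct points $p_1,\dots,p_n\in\Sig$. In the second case some of them may be grouped in pairs. A pair will receive a neck, and any other point an end.

Use coordinates at $p_i$ in which $p_i=0$ and $\nu(p_i)=e_3$. For small $\rho$ there are disjoint disks $D_i\subset\Sig$ which are graphs over $B_\rho$, with boundary data $\varphi_i=O(\rho^2)$. We take $\chi_0$ to vanish on the $D_i$, but not identically on any component of $\Sig$. In defining $\Sig(u)$ we use a transverse vector field whose normal component is $1$ and which equals $e_3/\nu_3$ on $D_i$. Then $\Sig(u)$ is a vertical graph over each $B_\rho$, with boundary data $\varphi_i(u)$.

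The parameters are $\kappa\in J$, points $y_i$ near $p_i$, and weights $a_i>0$, equal for paired points. They range over compact sets. We solve
\begin{equation}\label{eq:red}
\calH(u)=\sum_iS_i(\varphi(u),y,\e a_i)+\e f,\qquad u\in\e\kappa+\mathcal X_1,\quad f\in\chi_0J_0,
\end{equation}
where $\mathcal X_1$ is a closed complement of $J$. The map $(u,f)\mapsto\calL u-f$ is an isomorphism from $\mathcal X_1\times\chi_0J_0$ onto $\calD^{0,\alpha}$. By (\ref{eq:S}) and the contraction principle, for small $\e$ there is a unique solution with $\|u\|+\e\|f\|\leq C\e$, and it is continuous in the parameters.

Over $B_\rho$, the surface $\Sig(u)$ and the graph of $U_0+\chi\psi_i$ have the same mean curvature and the same boundary, so they coincide. Thus $\Sig(u)$ agrees with the piece $Z_i$ near $\del D_i$. Replacing each $D_i$ by $Z_i$ gives a smooth surface $\widehat\Sig$. It is a complete Alexandrov embedded CMC surface as soon as $f=0$ and the two halves of each neck fit together.

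Outside disks of radius $O(\e)$, $\widehat\Sig$ coincides with $\Sig(\hat u)$, where $\hat u=u+\sum\nu_3(1-\chi)\psi_i$. Divide (\ref{eq:red}) by $\e$ and use (\ref{eq:S}) and Lemma~\ref{le:limit}. We find that $u/\e$ converges in $\mathcal X$, and that $(\hat u/\e,f)\to(u_1,f_1)$, where
\begin{equation}\label{eq:u1}
\calL u_1=f_1-2\pi\sum_ia_i\delta_{y_i}.
\end{equation}
The limit is linear in $(\kappa,a)$. Its dependence on $y$ is through the Green's functions, so $f_1$ and the integrals (\ref{eq:dF}) of $u_1$ are smooth in $y$. Green's formula gives
\begin{equation}\label{eq:f1}
\int_\Sig vf_1=2\pi\sum_ia_iv(y_i),\qquad v\in J_0 .
\end{equation}
These limits hold along any convergent sequence of parameters, so the convergence of finite dimensional quantities is uniform.

We shall solve the remaining equations by the following consequence of degree theory.
\begin{itemize}
\item[(D)] If continuous maps $\Psi_\e$ converge uniformly to a smooth map $\Psi_0$ which is a submersion at $x$, then for small $\e$ the image of $\Psi_\e$ contains a neighbourhood of $\Psi_0(x)$.
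\end{itemize}

\section{Adding Delaunay ends with prescribed conformal type}

We now prove Theorem~\ref{th:1}. Its last assertion follows from Lemma~\ref{le:E}(ii). Apply \S\ref{ss:red} to $\Sig$ and $P$.

\subsection{Step 1: the conformal structure}

Let $\calF'(\widehat\Sig)\in\calT_{g,k}$ be the conformal type of $\widehat\Sig$ with the $n$ new punctures filled in. We claim that these punctures converge to the points $y_i$, and that in local coordinates
\begin{equation}\label{eq:exp}
\calF'(\widehat\Sig)=\calF(\Sig)+\e\,d\calF(u_1)+o(\e).
\end{equation}

First flatten each $\psi_i$. On the annulus $\frac12\e^{3/4}\leq|x-y_\e|\leq\e^{3/4}$, interpolate between $\psi_i$ and its mean value, and use that constant inside. By the Poincar\'e inequality the new function satisfies both bounds of Lemma~\ref{le:limit}, now on all of $B_\rho$, and it has the same weak limit after division by $\e$. Call the resulting graph $\widetilde\Sig$, and let $\mu$ be its Beltrami coefficient relative to $\Sig$. Then $\|\mu\|_\infty\to0$. Moreover $\mu/\e$ converges to the infinitesimal Beltrami coefficient of the variation $u_1$, weakly in $L^{7/4}$ on the $D_i$ and uniformly elsewhere.

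Along the path $t\mu$, $0\leq t\leq1$, the derivative of a holomorphic coordinate on Teichm\"uller space is $\int\mu\,(q_t\circ h_t)(\del h_t)^2$. Here $h_t$ is the quasiconformal map with coefficient $t\mu$, and $q_t$ is the differential of the coordinate. As $\|\mu\|_\infty\to0$, the factor multiplying $\mu$ tends to $q_0$ in $L^1(\Sig)$. It also does so in $L^{7/3}(D_i)$, since $\del h_t\to1$ locally in every $L^p$ with $p<\infty$ \cite{Ah}. This proves (\ref{eq:exp}) for $\widetilde\Sig$.

The filled-in surface $\widehat\Sig$ is obtained from $\widetilde\Sig$ by replacing the disks of radius $\e^{3/4}$ by other disks. Choose a conformal coordinate $\zeta$ on $\widetilde\Sig$, centered at $y_\e$, which maps a neighbourhood of fixed size onto the unit disk. It is H\"older continuous with exponent close to $1$, so the replaced disk lies in $\{|\zeta|<\e^{2/3}\}$. Perform the same replacement in the $\zeta$-sphere and uniformize. This gives a map $h=\zeta+O(1/\zeta)$ which is univalent for $|\zeta|>\e^{2/3}$. By the area theorem, $h-\zeta=O(\e^{4/3})$ for $|\zeta|\geq1/4$, and the new disk is sent into $\{|h|\leq2\e^{2/3}\}$. Interpolating between $h$ and $\zeta$ on $\{1/2\leq|\zeta|\leq1\}$ gives a $(1+C\e^{4/3})$-quasiconformal map onto $\widetilde\Sig$. The claim follows. The same argument shows that, for fixed $\e$, the conformal type of $\widehat\Sig$ is continuous in the parameters.

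\subsection{Step 2: existence}

For (i), take $\kappa=0$ and $y=p$. By (\ref{eq:f1}), the linear map $a\mapsto f_1$ is onto and vanishes at a point with all $a_i>0$. By (D) we can solve $f=0$.

For (ii), use as coordinates on $\calT_{g,k+n}$ the point of $\calT_{g,k}$ and the positions $\hat y$ of the new punctures. By Step 1,
\[
\Psi_\e(\kappa,a,y)=\Big(f,\ \frac{\calF'(\widehat\Sig)-\calF(\Sig)}{\e},\ \hat y\Big)
\longrightarrow\Psi_0=(f_1,\ d\calF(u_1),\ y).
\]
At $y=p$, consider the linear map $(\kappa,a)\mapsto(f_1,d\calF(u_1))$. It sends $J\times\{0\}$ onto $\{0\}\times d\calF(J)$. By Lemma~\ref{le:E}(i), the quotient of the target by this subspace is $E^*$. By (\ref{eq:dF}) and (\ref{eq:u1}), the induced map into $E^*$ is
\[
\ell_v(f_1,d\calF(u_1))=\int_\Sig vf_1-\int_\Sig u_1\calL v=2\pi\sum_ia_iv(p_i).
\]
Since $P$ balances $E$, the linear map is onto, and it vanishes at some $(\kappa,a)$ with all $a_i>0$. So $\Psi_0$ is a submersion there, with value $(0,0,p)$. By (D) we can make $f=0$ while the conformal type takes any value in a neighbourhood of that of $\Sig-P$. Let $\Sig_\e$ be a solution which is conformal to $\Sig-P$. For these solutions $y\to p$.

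\subsection{Step 3: nondegeneracy}

Suppose that along a sequence $\e\to0$ the surfaces $\Sig_\e$ carry nonzero $L^2$ Jacobi fields $v_\e$. On an unduloid the low modes have indicial root $0$, and by the proof of Lemma~\ref{le:lin} the high modes have indicial roots of size at least $\sqrt2$. So $v_\e$ lies in $\calD^{2,\alpha}$ on the old ends and in $\calE^{2,\alpha}$ on the new ones. Let $K$ be the compact set obtained by removing fixed distant parts of the old ends and the parts $s>4$ of the new ends. Normalize so that $\sup_K|v_\e|=1$.

On the old ends the Jacobi operators converge in norm to that of $\Sig$, so its Fredholm estimate bounds $v_\e$ uniformly in $\calD^{2,\alpha}$ there. On the part $s\geq3$ of a new end, $r^2\calL$ differs from $L_{\e a_i}$ by an operator of norm $O(c)$. For small $c$, Lemma~\ref{le:lin} on this half cylinder gives $|v_\e|\leq Ce^{-5s/4}$.

A subsequence thus converges to a nonzero decaying Jacobi field on $\Sig-P$ which is $O(\mathrm{dist}(\cdot,P)^{5/4})$. It extends to an element of $J_0$ which vanishes on $P$. This is impossible, since $P$ balances $J_0$. Theorem~\ref{th:1} is proved.

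\section{The image of the forgetful map}

\subsection{Configurations of spheres}

A {\it configuration} consists of finitely many unit spheres with centers $x_i$, which may overlap. Each carries at least three distinct marked directions $y\in S^2$, with weights $a>0$. Some marked points are paired, with equal weights, to form the edges of a connected graph with first Betti number $g$. The $k$ remaining ones are called rays. We impose the equations
\begin{itemize}
\item[(M)] $x_i+y=x_j+y'$ and $y=-y'$, for each edge joining $(x_i,y)$ to $(x_j,y')$;
\item[(B)] $\sum a\,y=0$ on each sphere.
\end{itemize}
These are five equations for each edge and three for each sphere.

A configuration determines a stable nodal curve. On each sphere let $\mathsf z$ be the conformal coordinate which sends three chosen marked points to $0,1,\infty$. At a marked point $y$ use the local coordinate $\xi=\mathsf z-\mathsf z(y)$, or $\xi=1/\mathsf z$. Open each node $e$ by the relation $\xi\xi'=t_e$. The $t_e$ and the values of $\mathsf z$ at the other marked points are holomorphic coordinates near the nodal curve, on the partial compactification of Teichm\"uller space modulo the Dehn twists about the nodes \cite{HK}.

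When (M) holds, the two spheres of an edge $e$ have a common tangent plane, with opposite orientations. So $\Lambda_e=d\xi(\mathsf w)\,d\xi'(\mathsf w)$ is the same for all unit vectors $\mathsf w$ in this plane. Let $\Gamma$ be the map whose components are the numbers $\log(a_e^2\Lambda_e)$ and the values of $\mathsf z$ at the marked points other than the chosen ones.

\begin{definition}
A solution of {\rm(M)} and {\rm(B)} is regular if these equations have maximal rank there and $\Gamma$ is a submersion there on their solution set.
\end{definition}

\begin{proposition}\label{pr:conf}
If a regular configuration exists, then the image of $\calF_{g,k}$ has nonempty interior.
\end{proposition}

\pf Apply \S\ref{ss:red} to the spheres with $\kappa=0$. Let $(x,y,a)$ vary near the given configuration, translating each sphere together with the half necks and ends attached to it. We find the limits of three sets of quantities.

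First, by (\ref{eq:f1}), $f$ converges to the image of the left side of (B) under a fixed linear isomorphism.

Second, the middle of each neck is placed in space by two rigid motions, one from each sphere. Their rotation vectors are parallel to the original tangent plane. Such motions $R$ form a five dimensional manifold with local coordinates $(R(0),dR(e_3))$. By Lemma~\ref{le:limit}(i), the coordinates of the two motions converge to $(x_i+y,y)$ and $(x_j+y',-y')$. The condition that the halves fit together therefore converges to (M).

Third, $\widehat\Sig$ is a Riemann surface whether or not the halves fit. For $\e=0$ and $\varphi=0$ the round sphere has the form $Z$. Indeed, take $R$ to be the rotation about its center which moves $p_i$ to $y_i$, and choose $w=w_0$, supported in $s\leq2$, so that $Z$ lies on the sphere. For $\e>0$ these data solve the problem of Proposition~\ref{pr:model} up to an error $O(\e)$, because $u=O(\e)$ and $X_{\e a}=X_0+O(\e)$ for $s\leq2$. The true $w$ and $R$ are thus within $O(\e)$ of them.

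It follows that $\widehat\Sig$ is $(1+C\e)$-quasiconformal to the surface obtained from the round spheres by the relations $\zeta\zeta'=\exp(-2s_{\e a_e})$, where $\zeta=e^{-s+i\theta}$ is a stereographic coordinate at $y$. Since $\xi$ is a constant multiple of $\zeta+O(\zeta^2)$, and $|\zeta|=O(\e)$ at the waist, we can pass from $\zeta$ to $\xi$ at the cost of another factor $1+C\e$. This gives the surface with the same marked points and with
\[
t_e=c_1\e^2a_e^2\Lambda_e\,(1+o(1)),
\]
where $c_1>0$ is a constant. Where (M) fails, $\Lambda_e$ is extended smoothly by moving $\mathsf w$ with the two rotations.

The remaining distortion changes the coordinates $(\mathsf z,\log t_e)$ by $o(1)$. To see this, let $\mu$ be its Beltrami coefficient. The deformations with coefficients $\lambda\mu/\|\mu\|_\infty$ stay in the coordinate chart for $|\lambda|<c_2$, with $c_2$ independent of $\e$. This is because surfaces which are quasiconformal, with dilatation tending to $1$, to surfaces converging to a nodal curve converge to the same curve. The coordinates are holomorphic in $\lambda$, the $\mathsf z$ are bounded, and $\mathrm{Re}\log t_e<0$. By the Schwarz lemma they change by $O(\e|\log\e|)$ between $\lambda=0$ and $\lambda=\|\mu\|_\infty$.

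Hence the coordinates $(\mathsf z,\log(t_e/c_1\e^2))$ of $\widehat\Sig$ converge to $\Gamma$. The three limits together form a submersion. By (D) we can make $f=0$ and fit the necks together while these coordinates fill an open set. The resulting surfaces belong to $\calM_{g,k}$. \epf

\subsection{Interior points of the image}

To prove Theorem~\ref{th:2} it remains to find regular configurations.

\begin{lemma}\label{le:hex}
There is a regular configuration with $g=1$ and $k=6$.
\end{lemma}

\pf Center the spheres at the vertices of the following hexagon, whose sides have length $2$. The table also lists the interior angle $\gamma_j$ and a normal $n_j$ to the plane $\Pi_j$ of the two sides at $x_j$.
\[
\begin{array}{c|c|c|c|c}
j&x_j/\sqrt2&\gamma_j&n_j&(x_j/\sqrt2)\times n_j\\ \hline
1&(0,0,0)&2\pi/3&(1,-1,-1)&(0,0,0)\\
2&(1,1,0)&\pi/3&(1,-1,1)&(1,-1,-2)\\
3&(0,1,1)&\pi/2&(0,1,0)&(-1,0,0)\\
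4&(-1,1,0)&\pi/3&(-1,1,1)&(1,1,0)\\
5&(-1,0,1)&2\pi/3&(1,1,1)&(-1,2,-1)\\
6&(0,-1,1)&\pi/3&(1,1,1)&(-2,1,1)
\end{array}
\]
Give the side from $x_j$ to $x_{j+1}$ the weight $a_j=1$, and put one ray on each sphere. Its direction and weight are determined by (B). The equations have maximal rank, because the rays are free and the hexagon is not collinear. Modulo rigid motions their solutions have twelve parameters, six for the shape of the hexagon and six for the $a_j$. The map $\Gamma$ has twelve real components, so it suffices to show that its differential is injective. Consider a vector in its kernel.

The three marked points of the $j$th sphere lie in $\Pi_j$, so $\mathsf z$ is real on the great circle in that plane. Hence $\arg\Lambda_j$ is, up to sign and multiples of $\pi$, the angle between $\Pi_j$ and $\Pi_{j+1}$. This angle is stationary, so the $j$th side and these two planes move by a single Killing field $K_j$. The difference $K_j-K_{j-1}$ fixes $x_j$ and $\Pi_j$, so it equals $m_j\,n_j\times(x-x_j)$ for some $m_j\in\R$. Summing over $j$ gives $\sum m_jn_j=0$ and $\sum m_j\,x_j\times n_j=0$. The first relation says
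\[
m_1=m_4,\qquad m_3=2m_2,\qquad m_5+m_6=-m_2 .
\]
The last component of the second then gives $m_5=-3m_2/2$ and $m_6=m_2/2$. Its other two components give $m_4=m_2/2$ and $m_4=7m_2/2$. So all $m_j$ vanish, and we may assume that the hexagon is stationary.

Let $l_j$ be the variation of $\log a_j$. On the $j$th sphere let $y_0$, $y_\infty$, $y_1$ be the directions of side $j-1$, side $j$ and the ray, labelled by their values of $\mathsf z$. Put $h_j=\log(|y_1-y_\infty|/|y_1-y_0|)$. Writing $|\mathsf z|$ as a cross ratio of chordal distances, we get
\[
|d\mathsf z|(y_0)=\frac{e^{h_j}}{|y_0-y_\infty|},\qquad|d(1/\mathsf z)|(y_\infty)=\frac{e^{-h_j}}{|y_0-y_\infty|}.
\]
By (B), the angle $\phi$ from the bisector of $y_0$ and $y_\infty$ to $-y_1$ satisfies
\[
\tan\phi=\frac{a_j-a_{j-1}}{a_j+a_{j-1}}\tan\frac{\gamma_j}2,\qquad
e^{h_j}=\frac{\cos(\phi/2-\gamma_j/4)}{\cos(\phi/2+\gamma_j/4)}.
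\]
The variation of $h_j$ is therefore $c_j(l_j-l_{j-1})$, where $c_j=\frac12\tan\frac{\gamma_j}2\tan\frac{\gamma_j}4$. Since $a_j^2|\Lambda_j|$ is stationary,
\[
2l_j+c_{j+1}(l_{j+1}-l_j)-c_j(l_j-l_{j-1})=0 .
\]
Multiply by $l_j$ and sum to obtain
\[
\sum_j\Big(\tfrac12(l_j+l_{j-1})^2+(\tfrac12-c_j)(l_j-l_{j-1})^2\Big)=0 .
\]
Here $c_j\leq\frac12$ because $\gamma_j\leq2\pi/3$, and the inequality is strict for $j=2$. Hence $l=0$. \epf

Now let $g\geq1$ and $k\geq6g$. Take $g$ copies of this configuration. Move them so that each touches the next at a new pair of marked points, and declare these $g-1$ pairs to be edges. Add $k-6g$ rays at further points. Give the new edges and rays small weights, and adjust the original ray on each sphere to restore (B). The equations still have maximal rank, since the copies can be moved independently.

We vary the twelve parameters of each hexagon, the positions of the new marked points on their spheres, and, for each new edge, $\log a_e$ and the relative rotation of the two sides about that edge. As the new weights tend to zero, the differential of $\Gamma$ in these variables converges to a block triangular matrix. Its first diagonal blocks are those of Lemma~\ref{le:hex}. The next are the differentials of $\mathsf z$ at the new points. The last are invertible because $\log a_e$ and the rotation control the real and imaginary parts of $\log(a_e^2\Lambda_e)$. The configuration is thus regular when the new weights are small, and Theorem~\ref{th:2} follows from Proposition~\ref{pr:conf}.

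\subsection{A priori estimates}

We turn to Theorem~\ref{th:3}. We quote the linear area and total curvature estimate of Korevaar and Kusner \cite{KK}: there is $C=C(g,k)$ such that
\begin{equation}\label{eq:KK}
\int_{\Sig\cap B_R}(1+|A|^2)\leq CR
\end{equation}
for every $\Sig\in\calM_{g,k}$ and every ball of radius $R\geq1$. The paper \cite{KK} is written for embedded surfaces. We use this estimate in the Alexandrov embedded class, as is done in \cite[\S3]{Ku} and \cite{GKS}. The pointwise curvature estimate of \cite{KK} is not needed.

By the monotonicity formula, $\mathrm{area}(\Sig\cap B_R)\leq CR^2$ for $R\leq1$. The small curvature estimate of \cite{CS} then has the following standard consequence.
\begin{itemize}
\item[(C)] Translate a sequence in $\calM_{g,k}$ and dilate it by factors tending to infinity. A subsequence converges smoothly, sheet by sheet, away from a finite set. The limit is a minimal surface, properly immersed in the complement of that set, with area at most $CR^2$ in every ball of radius $R$.
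\end{itemize}
For $x\in\Sig$, let $\sigma(x)$ be the largest $R\leq1$ such that $|A|\leq1/R$ on all sheets of $\Sig\cap B_R(x)$. In (C) the measures $|A|^2dA$ converge to a finite measure, which has small mass outside a large ball. So, in dilated units,
\begin{equation}\label{eq:sigma}
\liminf\sigma(x)\geq c|x|\qquad\mbox{for large }|x| .
\end{equation}

Let $\tau(x)$ be the distance which one can travel in $\Omega$, from $x$ in the direction $-\nu$, before meeting $\Sig$ again. It is positive and lower semicontinuous. Suppose that a smooth function $h$ with $h|A|<1$ touches $\tau$ from below. Then the surface $x-h\nu$ lies locally in $\Omega$ and touches $\del\Omega$, so its mean curvature there is at least the mean curvature $H$ of $\del\Omega$. If $|A|$ is bounded and $h$ is small, this says
\begin{equation}\label{eq:touch}
\calL h+O(\|h\|_{\calC^2}^2)\leq-4H .
\end{equation}
If instead the sheet converges to a plane, it says that $\sfM(h)\leq o(1)$.

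The next lemma is a scale invariant form of the one-sided collar estimate for surfaces of bounded curvature (see \cite{MT}).

\begin{lemma}\label{le:collar}
There is $c=c(g,k)>0$ such that $\tau\geq c\,\sigma$ on every $\Sig\in\calM_{g,k}$.
\end{lemma}

\pf The infimum of $\tau/\sigma$ on each surface is positive, by the asymptotics of the ends. Suppose that these infima $\iota_n$ tend to zero along a sequence $\Sig_n$. Choose $x_n$ where $\tau/\sigma\leq2\iota_n$, move it to the origin, and dilate so that $\sigma(x_n)=1$. The functions $T_n=\tau/\iota_n$ satisfy $T_n\geq\sigma$ and $T_n(x_n)\leq2$.

For a large fixed $C$, the function $T_n+C|x|^2$ has a local minimum, of value at most $2$, on the sheet through $x_n$ in $B_{1/2}$. By (\ref{eq:touch}) the mean curvature of the dilated surface is $O(\iota_n)$. So the dilation factors tend to infinity, and (C) applies. Let $\Sig_\infty$ be the component of the limit which contains the limit of this sheet. Logarithmic cutoff functions at the finite set and at infinity show that $\Sig_\infty$ is parabolic. It is unbounded, since its coordinate functions are harmonic and not all constant.

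Let $T(x)$ be the least value of $\liminf T_n(x_n')$ over sequences $x_n'\to x$. This function is lower semicontinuous, nonnegative, and finite at the origin. If a smooth $h$ touches $T$ strictly from below, then along a subsequence $\iota_n(h+o(1))$ touches $\tau$ from below at nearby points. By (\ref{eq:touch}), $\Delta h\leq\calL h\leq0$ at the point of contact. Thus $T$ is superharmonic, and by parabolicity it is constant. But $T\geq c|x|$ for large $|x|$ by (\ref{eq:sigma}), a contradiction. \epf

We also need the height estimate of \cite{Mee}, \cite{KKS} in the following form.

\begin{lemma}\label{le:height}
A compact subsurface $\Sig'\subset\Sig$ lies within distance $2$ of the convex hull of $\del\Sig'$.
\end{lemma}

\pf It suffices to consider a generic plane $\{x_3=0\}$ lying above $\del\Sig'$. Let $\Sig''$ be a component of $\Sig'\cap\{x_3\geq0\}$, and follow $\Omega\cap\{x_3\geq t\}$ as $t$ decreases to $0$. Since $H>0$, a new piece of $\Sig$ appears only at a local maximum with $\nu=e_3$, where it bounds a new ball. Two components merge only at a saddle with $\nu=e_3$, which also joins their boundary pieces. By induction, each component which meets $\Sig''$ is compact and meets $\Sig$ only in $\Sig''$.

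Alexandrov reflection therefore applies to $\Sig''$. If $2h$ is its height, we get $\nu_3\geq0$ where $x_3\geq h$. On that set $x_3-h-\nu_3$ is subharmonic, and it is nonpositive on the boundary. Hence $h\leq1$. \epf

\subsection{Conformal types which do not occur}

Suppose that Theorem~\ref{th:3} fails. Then there are $\Sig_n\in\calM_{g,k}$ containing conformal cylinders $[0,L_n]\times S^1$, with $L_n\to\infty$, such that each circle $\{s\}\times S^1$ bounds a compact subsurface $\Sig_n(s)$ of positive genus. We orient $s$ so that $\Sig_n(s)$ increases.

\medskip\noindent{\em Step 1: a flat annulus.}
Let $\mathsf A(s)$ be the area of $\Sig_n(s)$ and $\ell(s)$ the length of its boundary. Lemma~\ref{le:height} and (\ref{eq:KK}) give $\mathsf A\leq C(1+\ell)$, and the Cauchy--Schwarz inequality gives $\mathsf A'\geq\ell^2/2\pi$. So $\mathsf A'\geq c\,\mathsf A^2$ wherever $\mathsf A\geq2C$, and this bounds $\mathsf A(L_n-1)$. Some circle with $L_n-2\leq s\leq L_n-1$ then has bounded length. Using Lemma~\ref{le:height} and (\ref{eq:KK}) again, the integral of $1+|A|^2$ over $\Sig_n(L_n-2)$ is bounded.

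We may thus pass to subcylinders, recentered as $[-L_n,L_n]\times S^1$ with new $L_n\to\infty$, on which this integral tends to zero. Write the metric as $e^{2\omega}(ds^2+d\theta^2)$. The Gauss map is harmonic with small energy, so $e^\omega|A|\to0$ uniformly away from the boundary circles. Hence $e^\omega\to0$ and, by the Gauss equation, $(\del_s^2+\del_\theta^2)\omega\to0$.

We claim that $\nabla\omega$ is bounded on the middle half of the cylinder. If not, the usual point selection and rescaling give a nonconstant harmonic function on $\mathbb C$ with bounded gradient, that is, a linear function. The dilated immersions then converge to an exponential map into a plane. This covers an annulus infinitely often, which contradicts the quadratic area bound.

So $\omega-\omega(0,0)$ subconverges to a harmonic function on $\R\times S^1$ with bounded gradient, necessarily $ms$. After dilation by $e^{-\omega(0,0)}$, the immersions converge to a conformal map into a plane with complex derivative $e^{m(s+i\theta)}$. This map is single valued, so $m$ is a nonzero integer. After rigid motions, the limit is an $|m|$-fold covering of the horizontal plane punctured at the origin, and $\nu\to e_3$. We keep these dilated units.

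\medskip\noindent{\em Step 2: the region below the annulus.}
Let $T$ be the lower limit of $\tau$ on this covering, defined as in Lemma~\ref{le:collar}. By that lemma and (\ref{eq:sigma}), $T\geq c|x|$ for $|x|\geq R_0$. For $\lambda>0$ the function $h=\lambda\log(|x|/R_0)$ satisfies $\sfM(h)>0$, so no vertical translate of it touches $T$ from below. Since $T-h$ is positive for $|x|=R_0$ and for large $|x|$, we get $T\geq h$. As $\lambda$ is arbitrary, $T=\infty$ for $|x|>R_0$.

Rescale by a fixed factor so that $R_0<1/4$, and fix a large $n$. Then the vertical segments of length $4$ which descend from our annulus over $\{\frac12\leq|x|\leq2\}$ lie in the interior of $\Omega$, apart from their top points. Call their union the collar.

\medskip\noindent{\em Step 3: lifting a disk.}
Consider a continuous family of compact connected immersed surfaces whose mean curvature is, in absolute value, at most that of $\del\Omega$. Suppose that their boundaries lift continuously to the interior of $\Omega$. If one member lifts compatibly to $\Omega$, then all do. Indeed, limits of lifts exist because $\Omega$ is complete. By the strong maximum principle no lift touches $\del\Omega$, so the existence of a lift is also an open condition.

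Apply this to the $|m|$-fold covers of the catenoids
\[
|(x_1,x_2)|=\lambda\cosh\frac{x_3+2}{\lambda}\leq1,\qquad0<\lambda<1 .
\]
Their boundaries lie in the collar, and so does the whole surface when $\lambda$ is close to $1$. Letting $\lambda\to0$, we obtain a lift of the $|m|$-fold cover of the punctured unit disk at height $-2$. The lift is Lipschitz, so it has a limit in $\Omega$ at the puncture. The immersion of $\Omega$ is injective near that point, so the lift descends to the disk itself. Following the vertical segments upward from its boundary, we see that the $|m|$ sheets of the annulus coincide in $\Sig_n$. The annulus is embedded in $\Sig_n$, so $|m|=1$.

\medskip\noindent{\em Step 4: the force.}
We conclude by comparing forces, as in \cite{BEMR}. The annulus is now the graph of a small function $U$. Let $\gamma$ be the curve on it above the unit circle. Let $U_0$ be the graph over the unit disk which has boundary $\gamma$ and the same small mean curvature as $\Sig_n$. Deform the flat disk of Step 3 to $U_0-2$, by scaling the boundary data and the mean curvature, and then translate it upward. By Step 3 the graph of $U_0$ lifts to $\Omega$, with boundary $\gamma$. Hence $U_0\leq U$ just inside the unit circle.

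The curve $\gamma$ bounds a compact subsurface of $\Sig_n$, so its force vanishes, as it does on the graph of $U_0$. By the dilated form of (\ref{eq:force}), $U$ and $U_0$ have the same boundary integral. Their normal derivatives are ordered, so they must be equal. The Hopf boundary lemma gives $U=U_0$ near $\gamma$. By the strong maximum principle the whole lifted disk then lies in $\Sig_n$.

Thus $\gamma$ bounds a disk in $\Sig_n$. This is impossible, because one side of $\gamma$ has positive genus and the other contains the ends. Theorem~\ref{th:3} is proved.

\subsection{Further questions}

Two questions are left open by these arguments.
\begin{itemize}
\item Are the surfaces of Theorem~\ref{th:2} nondegenerate? Our proof uses only uniform convergence of the reduced equations and does not decide this.
\item Does every closed Riemann surface become the conformal type of an Alexandrov embedded CMC surface after finitely many suitable points are removed? By Theorem~\ref{th:1} the set of those which do is open.
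\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ah} L. Ahlfors, {\em Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc. (2006).

\bibitem{BPP} C. Bohle, G. P. Peters and U. Pinkall, {\em Constrained Willmore surfaces}, Calc. Var. Partial Differential Equations {\bf 32} (2008), 263--277.

\bibitem{BK} C. Breiner and N. Kapouleas, {\em Embedded constant mean curvature surfaces in Euclidean three-space}, Math. Ann. {\bf 360} (2014), 1041--1108.

\bibitem{BEMR} F. Brito, R. Sa Earp, W. Meeks and H. Rosenberg, {\em Structure theorems for constant mean curvature surfaces bounded by a planar curve}, Indiana Univ. Math. J. {\bf 40} (1991), 333--343.

\bibitem{CS} H. I. Choi and R. Schoen, {\em The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. {\bf 81} (1985), 387--394.

\bibitem{Ga} A. Garsia, {\em An imbedding of closed Riemann surfaces in Euclidean space}, Comment. Math. Helv. {\bf 35} (1961), 93--110.

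\bibitem{GKKRS} K. Grosse-Brauckmann, N. Korevaar, R. Kusner, J. Ratzkin and J. Sullivan, {\em Coplanar $k$-unduloids are nondegenerate}, Int. Math. Res. Not. (2009), 3391--3416.

\bibitem{GKS} K. Grosse-Brauckmann, R. Kusner and J. Sullivan, {\em Triunduloids: embedded constant mean curvature surfaces with three ends and genus zero}, J. Reine Angew. Math. {\bf 564} (2003), 35--61.

\bibitem{HK} J. Hubbard and S. Koch, {\em An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. {\bf 98} (2014), 261--313.

\bibitem{Ka} N. Kapouleas, {\em Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. {\bf 131} (1990), 239--330.

\bibitem{Kl} S. Kleene, {\em Constant mean curvature surfaces with prescribed finite topologies}, arXiv:2309.08344.

\bibitem{KK} N. Korevaar and R. Kusner, {\em The global structure of constant mean curvature surfaces}, Invent. Math. {\bf 114} (1993), 311--332.

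\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, {\em The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. {\bf 30} (1989), 465--503.

\bibitem{Ku} R. Kusner, {\em Conformal structures and necksizes of embedded constant mean curvature surfaces}, in Global Theory of Minimal Surfaces, Clay Math. Proc. {\bf 2} (2005); arXiv:math/0207160.

\bibitem{KMP} R. Kusner, R. Mazzeo and D. Pollack, {\em The moduli space of complete embedded constant mean curvature surfaces}, Geom. Funct. Anal. {\bf 6} (1996), 120--137.

\bibitem{MP} R. Mazzeo and F. Pacard, {\em Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. {\bf 9} (2001), 169--237.

\bibitem{MPP} R. Mazzeo, F. Pacard and D. Pollack, {\em The conformal theory of Alexandrov embedded constant mean curvature surfaces in $\R^3$}, in Global Theory of Minimal Surfaces, Clay Math. Proc. {\bf 2} (2005); arXiv:math/0110099.

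\bibitem{Mee} W. Meeks, {\em The topology and geometry of embedded surfaces of constant mean curvature}, J. Differential Geom. {\bf 27} (1988), 539--552.

\bibitem{MT} W. Meeks and G. Tinaglia, {\em Existence of regular neighborhoods for $H$-surfaces}, Illinois J. Math. {\bf 55} (2011), 835--844.

\bibitem{St} G. Stampacchia, {\em Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier {\bf 15} (1965), 189--257.

\bibitem{Tr} M. Traizet, {\em Opening nodes in the DPW method: co-planar case}, Comment. Math. Helv. {\bf 96} (2021), 741--803.

\end{thebibliography}
\end{document}
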